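# A short proof that extending to a model structure is not first-order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Droz and Zakharevich proved that no first-order theory characterizes the categories with weak equivalences that extend to a model structure. We give a short, self-contained proof with two explicit examples. Call an inclusion of subsets of $\mathbb N$ a weak equivalence if it adds finitely many points. The lattice of eventually periodic sets has a model structure with these weak equivalences, and the lattice of all sets has none. The first is an elementary substructure of the second. We also show that the theorem remains true within the class of complete and cocomplete categories.

## 1. Introduction

Let $\mathcal C$ be a category with finite limits and colimits, and let $\mathcal W$ be a subcategory. The pair $(\mathcal C,\mathcal W)$ *extends* if some model structure on $\mathcal C$ has $\mathcal W$ as its weak equivalences. The first-order language of such pairs has variables for objects and arrows, symbols for source, target, identities and composition, and a predicate for $\mathcal W$.

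**Theorem (Droz–Zakharevich [DZ]).** *No set of first-order sentences characterizes the pairs that extend. Indeed, there are two pairs, both on finitely bicomplete posets, that satisfy the same first-order sentences and of which exactly one extends.*

### Previous work

The only proof I know is the original one [DZ, §§1–4, pp. 323–340]. It has four stages.

1. The pairs on lattices that extend are characterized by the existence of a "choice of centers".
2. A theory of locally compatible proto-centers, followed by a recursive construction, gives a first-order criterion when there are countably many weak equivalence classes.
3. The power set of a countably infinite set, with finite enlargements as weak equivalences, satisfies this criterion but has no choice of centers.
4. The Löwenheim–Skolem theorem supplies a countable, elementarily equivalent pair, which extends.

Later papers characterize model structures on finite lattices [M+] and model structures on preorders with prescribed fibrant and cofibrant objects [SS]. The latter quotes the theorem from [DZ].

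### What is new

A set $A\subseteq\mathbb N$ is *eventually periodic* if there is $p\ge1$ such that $n\in A\iff n+p\in A$ for all large $n$. These sets form a Boolean subalgebra $\mathcal E$ of the power set $\mathcal P$ of $\mathbb N$, and $\mathcal E$ contains all finite sets. Ordered by inclusion, $\mathcal E$ and $\mathcal P$ are finitely bicomplete categories.

Write $A\sim B$ if $A$ and $B$ differ in finitely many points. In either category, let $\mathcal W$ consist of the inclusions $A\to B$ with $A\sim B$.

**Theorem 1.**

1. *$(\mathcal E,\mathcal W)$ extends.*
2. *$(\mathcal P,\mathcal W)$ does not extend.*
3. *$(\mathcal E,\mathcal W)$ is an elementary substructure of $(\mathcal P,\mathcal W)$.*

This contains the Droz–Zakharevich theorem. The entire proof is Section 3, and it works directly from the definitions.

The new idea is to use $\mathcal E$. Every set in $\mathcal E$ eventually agrees with a unique periodic set, and this lets us write the model structure down. Stages 1, 2 and 4 above are then unnecessary.

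The negative example and the diagonal idea in part 2 come from [DZ]. Here the contradiction is drawn straight from the axioms, without centers. Part 3 also follows from known quantifier elimination for Boolean algebras [FV, DM], but we prove it by permuting $\mathbb N$, in the manner of the Tarski–Vaught test [TV].

Section 4 contains two by-products, neither of which is needed for Theorem 1. The first strengthens the theorem to complete and cocomplete categories, and appears to be new. The second is a short proof of the characterization in stage 1.

## 2. The axioms

A finitely bicomplete poset is a lattice with least element $0$ and greatest element $1$. All diagrams in it commute, and an arrow has no retract but itself. So a model structure on it consists of three classes of arrows (weak equivalences, cofibrations and fibrations) satisfying the following.

- **Two-out-of-three.** If two of $f$, $g$, $gf$ are weak equivalences, so is the third.
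- **Factorization.** Every arrow factors as a cofibration followed by a fibration, and either one of the two factors can be required to be a weak equivalence.
- **Lifting.** Let $a\to b$ be a cofibration and $x\to y$ a fibration, one of them a weak equivalence. If $a\le x$ and $b\le y$, then $b\le x$.

This agrees with the definition by weak factorization systems used in [DZ]. Indeed, suppose $a\to b$ lifts against the right class of one of the two factorizations, and factor it accordingly as $a\to m\to b$. Lifting gives $b\le m$, so $m=b$ and $a\to b$ is in the left class. The dual statement holds too. In particular, the classes contain the identities and are closed under composition.

## 3. Proof of Theorem 1

### Part 1: $(\mathcal E,\mathcal W)$ extends

For $A\in\mathcal E$, let $A^\circ$ be the periodic set that eventually agrees with $A$. Explicitly,
$$A^\circ=\{n: n+k!\in A\text{ for all large }k\}.$$
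It is immediate that
$$A^\circ\sim A,\qquad A\subseteq B\Rightarrow A^\circ\subseteq B^\circ,\qquad A\sim B\Rightarrow A^\circ=B^\circ. \tag{1}$$
Call an inclusion $A\to B$
$$\text{a cofibration if } B\subseteq A\cup B^\circ,\qquad\text{a fibration if } B\cap A^\circ\subseteq A.$$

*Two-out-of-three* holds because $\sim$ is an equivalence relation.

*Factorization.* Given $A\subseteq B$, let $S$ be either $A$ or $B$, and put $M=A\cup(B\cap S^\circ)\in\mathcal E$. Then $M\sim A\cup(B\cap S)=S$, so $M^\circ=S^\circ$ and
$$M=A\cup(B\cap M^\circ).$$
This equation shows that $A\to M$ is a cofibration and $M\to B$ is a fibration. The first is a weak equivalence when $S=A$, and the second is when $S=B$.

*Lifting.* Let $A\to B$ be a cofibration and $X\to Y$ a fibration, with $A\subseteq X$ and $B\subseteq Y$. If $A\sim B$, then $B^\circ=A^\circ\subseteq X^\circ$. If $X\sim Y$, then $B^\circ\subseteq Y^\circ=X^\circ$. In both cases
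$$B\subseteq A\cup(B\cap B^\circ)\subseteq X\cup(Y\cap X^\circ)=X.\qquad\square$$

### Part 2: $(\mathcal P,\mathcal W)$ does not extend

Suppose it does. Take pairwise disjoint infinite sets $R_0,R_1,\dots$. Factor each $\varnothing\to R_i$ as a cofibration $\varnothing\to C_i$ followed by a weak equivalence. The $C_i$ are disjoint and infinite. So $K=\{\min C_i: i\in\mathbb N\}$ is infinite and meets each $C_i$ in exactly one point.

Factor $\mathbb N\setminus K\to\mathbb N$ as a weak equivalence followed by a fibration $F\to\mathbb N$. Then $F\cap K$ is finite, so there is a point $k\in K\setminus F$. Let $C$ be the set $C_i$ containing $k$, and note that $C\setminus\{k\}\subseteq F$.

The weak equivalence $j\colon C\setminus\{k\}\to C$ has no set strictly between its source and target. By factorization, it is therefore a cofibration or a fibration.

- If $j$ is a cofibration, lifting it against $F\to\mathbb N$ gives $C\subseteq F$.
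- If $j$ is a fibration, lifting $\varnothing\to C$ against it gives $C\subseteq C\setminus\{k\}$.

Both inclusions fail at $k$. $\square$

### Part 3: $(\mathcal E,\mathcal W)$ is an elementary substructure

**Claim.** *Given $A_1,\dots,A_n\in\mathcal E$ and $B\subseteq\mathbb N$, some permutation of $\mathbb N$ maps each $A_i$ onto itself and maps $B$ onto a member of $\mathcal E$.*

The $A_i$ cut $\mathbb N$ into finitely many cells, the regions of their Venn diagram, and these lie in $\mathcal E$. It suffices to permute each cell $D$ so that the image of $B\cap D$ is in $\mathcal E$.

If $B\cap D$ or $D\setminus B$ is finite, use the identity. Otherwise both are infinite, and we can permute $D=\{d_0<d_1<\cdots\}$ so that $B\cap D$ goes onto $\{d_0,d_2,d_4,\dots\}$. If $D$ has eventual period $p$, this set has eventual period $2p$. The claim follows.

Every permutation of $\mathbb N$ induces an automorphism of $(\mathcal P,\mathcal W)$. So for any finite tuple $\bar a$ of objects and arrows of $\mathcal E$, and any object or arrow $b$ of $\mathcal P$, some automorphism $\sigma$ fixes $\bar a$ and moves $b$ into $\mathcal E$. (An arrow is a pair of sets. Apply the claim twice, the second time also fixing the image of the first set.)

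We now show by induction on the formula $\varphi$ that, for all $\bar a$ in $\mathcal E$,
$$(\mathcal E,\mathcal W)\models\varphi(\bar a)\iff(\mathcal P,\mathcal W)\models\varphi(\bar a).$$
This is clear for atomic formulas, and it passes through the connectives. Consider $\exists x\,\psi(x,\bar a)$. By induction, an element of $\mathcal E$ is a witness in one structure exactly when it is a witness in the other. If $b$ is any witness in $\mathcal P$, then so is $\sigma b$, and $\sigma b$ lies in $\mathcal E$. This completes the induction and the proof of Theorem 1. $\blacksquare$

**Remark.** The induction also passes through infinite conjunctions and disjunctions. So even the infinitary logic $L_{\infty\omega}$ cannot characterize the pairs that extend.

## 4. Two by-products

### 4.1. Complete and cocomplete categories

The positive example in [DZ] has finite limits and colimits but is not complete, and the same is true of $\mathcal E$. One might still hope for a first-order criterion that is valid for categories already known to have all small limits and colimits. There is none, even on the single category $\mathcal P$.

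**Theorem 2.** *There is a subcategory $\mathcal W'$ of $\mathcal P$ such that $(\mathcal P,\mathcal W')$ extends and satisfies the same first-order sentences as $(\mathcal P,\mathcal W)$.*

The maximality argument below is modelled on Hewitt's construction of irresolvable spaces [H]. The counting argument is the standard one for atomic Boolean algebras; compare [FV, DM].

*Proof.* An *ideal* is a family of subsets of $\mathbb N$ closed under subsets and finite unions. By Zorn's lemma, choose an ideal $I$ maximal among those that contain all finite sets and no nonempty periodic set. Write $A\subseteq_I B$ if $A\setminus B\in I$. Maximality gives:
$$\text{if }A\notin I,\text{ then }Q\subseteq_I A\text{ for some nonempty periodic }Q. \tag{2}$$
Let $\mathcal W'$ consist of the inclusions $A\to B$ with $B\setminus A\in I$.

*The pair extends.* For $A\in\mathcal P$, redefine $A^\circ$ as the union of all periodic $Q\subseteq_I A$. Part 1 applies word for word once we have (1) with $\sim$ meaning equality modulo $I$. The two implications in (1) are clear. To prove $A^\circ\sim A$, it suffices by (2) to show that a periodic set $Q$ is empty in each of the following cases.

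- Suppose $Q\subseteq_I A\setminus A^\circ$. Then $Q\subseteq A^\circ$ by definition. So $Q$ is disjoint from $A\setminus A^\circ$, which gives $Q\in I$ and $Q=\varnothing$.
- Suppose $Q\subseteq_I A^\circ\setminus A$. Then $Q\cap A\in I$. For each periodic $Q'\subseteq_I A$, the periodic set $Q\cap Q'$ thus lies in $I$ and is empty. So $Q$ is disjoint from $A^\circ$, which again gives $Q\in I$ and $Q=\varnothing$.

*The pairs satisfy the same sentences.* Let $J$ be either $I$ or the ideal of finite sets. Then $J$ contains all finite sets, $\mathbb N\notin J$, and every set outside $J$ splits into two sets outside $J$. To see the last property for $I$, split the set $Q$ in (2) into two nonempty periodic sets $Q_1,Q_2$, and take $A\cap Q_1$ and $A\setminus Q_1$.

In each structure, using its own ideal $J$, define for $m\ge1$
$$s_m(D)=\min(|D|,m)\ \text{ if }D\in J,\qquad s_m(D)=\infty\ \text{ if }D\notin J.$$
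Suppose $D$ in one structure and $D'$ in the other have $s_{2m}(D)=s_{2m}(D')$. Then every splitting $D=D_1\sqcup D_2$ is matched by a splitting $D'=D_1'\sqcup D_2'$ with $s_m(D_i)=s_m(D_i')$. To check this, assume $s_m(D_1)\le s_m(D_2)$.

- If $|D|<2m$, then $|D'|=|D|$, and we copy the splitting.
- If $s_m(D_1)=\infty$, split $D'$ into two sets outside its ideal.
- Otherwise, let $D_1'$ consist of any $s_m(D_1)$ points of $D'$. Then $s_m(D_2)$ and $s_m(D_2')$ are both $m$ if $D$ is in its ideal, and both $\infty$ if it is not.

Call two $n$-tuples of sets, one in each structure, *$r$-matched* if corresponding cells of their Venn diagrams (empty cells included) have the same value of $s_{2^r}$. By the above, if two tuples are $(r+1)$-matched, any set appended to one can be answered by a set appended to the other so that the results are $r$-matched.

Encode arrows as pairs of sets. Tuples that are $0$-matched agree on which cells are empty and which lie in the ideal, so they satisfy the same atomic formulas. By induction, $2r$-matched tuples satisfy the same formulas of quantifier depth at most $r$. The empty tuples are $r$-matched for every $r$, because $\mathbb N$ lies in neither ideal. $\blacksquare$

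### 4.2. Arbitrary lattices

The calculation in Part 1 also gives the general characterization of Droz and Zakharevich.

**Theorem 3 ([DZ]).** *Let $L$ be a lattice with $0$ and $1$, and let $\mathcal V$ be a subcategory. Then $(L,\mathcal V)$ extends if and only if both of the following hold.*

*(a) If $a\le m\le b$ and $a\to b$ is in $\mathcal V$, then so are $a\to m$ and $m\to b$.*

*(b) There is a monotone map $a\mapsto a^\circ$ from $L$ to $L$, sending arrows of $\mathcal V$ to identities, such that for every $a$ the square on $a\wedge a^\circ,\ a,\ a^\circ,\ a\vee a^\circ$ lies in $\mathcal V$.*

*Proof.* Assume (a) and (b). Call $a\to b$ a cofibration if $b\le a\vee b^\circ$, and a fibration if $b\wedge(a\vee a^\circ)=a$. Two-out-of-three follows from (a) and closure under composition.

To factor $a\to b$, take $s\in\{a,b\}$ and put $m=b\wedge(a\vee s^\circ)$. If $s=a$, then $a\le m\le a\vee a^\circ$, so $a\to m$ is in $\mathcal V$. If $s=b$, then $b\wedge b^\circ\le m\le b$, so $m\to b$ is in $\mathcal V$. Either way $m^\circ=s^\circ$. Hence $m\le a\vee m^\circ$ and $b\wedge(m\vee m^\circ)=m$, as required.

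In a lifting problem we have $b^\circ\le x^\circ$ as in Part 1, and therefore
$$b\le y\wedge(a\vee b^\circ)\le y\wedge(x\vee x^\circ)=x.$$

Conversely, suppose the pair extends. Choose factorizations $0\to Qa\to a$ and $a\to Ra\to1$, each a cofibration followed by a fibration, with $Qa\to a$ and $a\to Ra$ in $\mathcal V$. Lifting shows that $Q$ and $R$ are monotone. Put $a^\circ=RQa$. Then $0\to a^\circ$ is a cofibration and $a^\circ\to1$ is a fibration.

By two-out-of-three, an arrow $a\to b$ is in $\mathcal V$ exactly when $a^\circ\to b^\circ$ is. In that case, factor the latter as a cofibration $a^\circ\to m$ followed by a fibration $m\to b^\circ$, both in $\mathcal V$. Lifting the first against $a^\circ\to1$, and $0\to b^\circ$ against the second, gives $b^\circ\le m\le a^\circ$. Thus
$$\mathcal V=\{a\to b: a^\circ=b^\circ\},$$
and (a) follows by monotonicity. The square in (b) lies between $Qa$ and $Ra$. Since $Qa\to Ra$ is in $\mathcal V$, so is the square, by (a). $\blacksquare$

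The element $b\wedge(a\vee a^\circ)$ already appears in [DZ], where the cofibrations and fibrations are defined through iterated lifting properties. The closed formulas used here and in Part 1 are pushout and pullback conditions of the kind familiar from reflective factorization systems [CHK]; see also [GYZ].
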